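\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nc}{\operatorname{nc}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Exact and approximate reversibility of $f$-divergences\\ for an arbitrary convex function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Let two probability distributions be encoded into quantum states $\rho,\sigma$ and then read out by a measurement. Some of their $f$-divergence is usually lost. Matsumoto proved that for strictly convex $f$ the loss can vanish only if the states commute, and that total variation distance is an exception. Here we treat every convex $f$, in all finite dimensions. First, we give a necessary and sufficient condition for the loss to vanish. Second, for every $\eps\geq0$ we determine, up to universal constants, how far from the commuting pairs a pair with loss at most $\eps$ can lie in trace norm. The answer is a scalar formula in $f$. For $f(r)=\pm r^{\alpha}$ it is of order $\eps^{1/\max\{4,\,2+\alpha,\,3-\alpha\}}$. For an analogue of total variation distance with $k$ linear pieces and $\eps=0$, it is of order $k^{-1/2}$.

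\section{Introduction}

Suppose a physical map turns the probability distributions $p$ and $q$ into quantum states $\rho$ and $\sigma$, and a measurement turns these into distributions $p'$ and $q'$. The $f$-divergence cannot grow along the way. Call the pair $\{\rho,\sigma\}$ \emph{reversible} if the best encoding and the best measurement lose none of it. For non-linear operator convex $f$, only commuting pairs are reversible; see Hiai and Mosonyi \cite{HM}. Matsumoto \cite{M19} proved this for all strictly convex $f$. He also showed that for total variation distance the reversible pairs are those with $|\rho-\sigma|\leq\rho+\sigma$, many of which do not commute \cite{M18,M19}. Recently Hiai, Mosonyi and Tomamichel \cite[Section VII]{HMT} strengthened the strictly convex case. They work in von Neumann algebras, and need only that the measured divergence equals the hockey stick $f$-divergence, which is a lower bound on the divergence of every encoding. Quantitative results in this area, such as \cite{JRSWW,BC,J}, estimate the error of a recovery map rather than the distance to commuting states.

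This paper answers two further questions for every convex $f$: which pairs are reversible (Theorem \ref{thm:exact}), and how non-commutative a pair can be if its loss is at most $\eps$ (Theorem \ref{thm:main}). Theorem \ref{thm:exact} has both of Matsumoto's results as special cases. Theorem \ref{thm:main} is our main result. Its upper and lower bounds differ by a numerical factor which is independent of $f$, of $\eps$ and of the dimension. As in \cite{M19}, Hilbert spaces are finite dimensional; we do not treat the von Neumann algebra setting of \cite{HMT}.

\section{Encoding and Reading Out Classical Information}

Let $f$ be a convex function on $(0,\infty)$. It is convenient to replace the likelihood ratio $r$ by $x=r/(1+r)$, and $f$ by the convex function
\[
\phi(x):=(1-x)f\Big(\frac{x}{1-x}\Big),\qquad 0<x<1 .
\]
We define $\phi(0),\phi(1)\in(-\infty,\infty]$ as limits. The $f$-divergence of two distributions on a finite set, with the usual conventions at zero, is then
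\[
\D_f(p\Vert q)=\sum_{i:\,p_i+q_i>0}(p_i+q_i)\,\phi\Big(\frac{p_i}{p_i+q_i}\Big).
\]
Let $\mu:=\phi''$, a positive measure on $(0,1)$, and put
\[
S:=\operatorname{supp}\mu\cup\{0,1\}.
\]
If $f$ is $C^2$, the density of $\mu$ is $(1-x)^{-3}f''(x/(1-x))$. The function $f$ is strictly convex iff $S=[0,1]$. For $f(r)=|1-r|$ we have $S=\{0,\frac12,1\}$.

Given states $\rho,\sigma$, write $\omega:=\rho+\sigma$. Restricting to the support, we assume $\omega>0$. A \emph{reverse test} \cite{M18} consists of distributions $p,q$ on a finite set and a CPTP map $\Gamma$ with $\Gamma(p)=\rho$, $\Gamma(q)=\sigma$. Put $x_i=p_i/(p_i+q_i)$ and $\omega_i=(p_i+q_i)\Gamma(\delta_i)$, where $\delta_i$ is the point mass at $i$. A reverse test is thus the same as a finite family of numbers $x_i\in[0,1]$ and non-zero operators $\omega_i\geq0$ with
\begin{equation}
\sum_i\omega_i=\omega,\qquad\sum_ix_i\omega_i=\rho, \label{rt}
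\end{equation}
and $\D_f(p\Vert q)=\sum_i\phi(x_i)\tr\omega_i$. A measurement $\{M_j\}$ with finitely many outcomes produces $p'_j=\tr\rho M_j$ and $q'_j=\tr\sigma M_j$. The maximal and the measured $f$-divergence are
\[
\D_f^{\max}(\rho\Vert\sigma):=\inf\D_f(p\Vert q),\qquad
\D_f^{\min}(\rho\Vert\sigma):=\sup\D_f(p'\Vert q'),
\]
over all reverse tests and all measurements, respectively. Every quantum extension of $\D_f$ that is monotone under CPTP maps lies between them. The \emph{loss} is
\[
\Delta_f(\rho,\sigma):=\D_f^{\max}(\rho\Vert\sigma)-\D_f^{\min}(\rho\Vert\sigma)\geq0,
\]
and we set $\Delta_f=\infty$ if $\D_f^{\max}=\infty$.

Below, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms, and $[X]_+$ is the positive part of $X$.

\section{Reversibility}

Fix a reverse test with $\D_f(p\Vert q)<\infty$ and a measurement with all $M_j\neq0$. Define
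\[
\pi_{ij}:=\tr\omega_iM_j,\qquad y_j:=\frac{\tr\rho M_j}{\tr\omega M_j},\qquad
\ell:=\D_f(p\Vert q)-\D_f(p'\Vert q').
\]
Sums over $i,j$ run over the pairs with $\pi_{ij}>0$. Note that
\begin{equation}
\sum_{i,j}\pi_{ij}=2,\qquad\sum_i\pi_{ij}(x_i-y_j)=0. \label{mean}
\end{equation}
The first formula in the next lemma is a form of the well-known decomposition of an $f$-divergence into hockey stick divergences (see \cite[Section III]{HMT}).

\begin{lemma}\label{lem:loss}
Let $k_t(x,y):=(x-t)_+-(y-t)_+-1_{\{t\leq y\}}(x-y)$. This is non-negative, and equals $|x-t|$ if $t$ lies strictly between $x$ and $y$. We have
\begin{equation}
\ell=\sum_{i,j}\pi_{ij}\int k_t(x_i,y_j)\,d\mu(t). \label{loss}
\end{equation}
Also, for any affine functions $l_j\leq\phi$,
\begin{equation}
\ell\leq\sum_{i,j}\pi_{ij}\,(\phi-l_j)(x_i). \label{loss-up}
\end{equation}
\end{lemma}

\begin{proof}
The properties of $k_t$ follow by inspection. By definition $\ell=\sum\pi_{ij}(\phi(x_i)-\phi(y_j))$. For $0<y<1$, Taylor's formula with the right derivative $\phi'_+$ reads
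\[
\phi(x)-\phi(y)-\phi'_+(y)(x-y)=\int k_t(x,y)\,d\mu(t),
\]
and the linear terms cancel in the sum by (\ref{mean}). If $y_j\in\{0,1\}$, then $x_i=y_j$ whenever $\pi_{ij}>0$, so such $j$ contribute zero to both sides of (\ref{loss}). For (\ref{loss-up}), use $\phi(y_j)\geq l_j(y_j)$ and (\ref{mean}).
\end{proof}

\begin{theorem}\label{thm:exact}
Let $f$ be convex and $\D_f^{\max}(\rho\Vert\sigma)<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Delta_f(\rho,\sigma)=0$.
\item[(b)] For all $u<t<v$ in $S$,
\begin{equation}
|\rho-t\omega|\leq\frac{v-t}{v-u}\,|\rho-u\omega|+\frac{t-u}{v-u}\,|\rho-v\omega|. \label{convex}
\end{equation}
\item[(c)] There is a reverse test with $x_1<\dots<x_m$ in $S$ such that $\omega_i\omega_j=0$ whenever a point of $S$ lies strictly between $x_i$ and $x_j$.
\end{enumerate}
\end{theorem}

If $f$ is strictly convex, (c) makes the $\omega_i$ mutually orthogonal, so $[\rho,\sigma]=0$. If $f(r)=|1-r|$, (b) is the single inequality $|\rho-\sigma|\leq\rho+\sigma$. These are the two results of \cite{M19} quoted in the introduction.

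\medskip
\begin{proof}
(a)$\Rightarrow$(b). Put $X_t:=\rho-t\omega$, and let $P_t$ be the support projection of $[X_t]_+$. For a reverse test, let $H(t):=\sum_i(x_i-t)_+\omega_i$. This function is convex in the operator order, and
\begin{equation}
H(t)\geq0,\quad H(t)\geq X_t,\quad H(0)=\rho,\quad H(1)=0. \label{H}
\end{equation}
Consequently
\begin{equation}
h(t):=\tr H(t)-\tr[X_t]_+=\tr P_t(H(t)-X_t)+\tr(I-P_t)H(t)\geq0. \label{h}
\end{equation}
For any measurement, (\ref{mean}) gives
\[
\sum_{i,j}\pi_{ij}k_t(x_i,y_j)=\tr H(t)-\sum_j(\tr M_jX_t)_+\geq h(t).
\]
Hence $\ell\geq\int h\,d\mu$ by (\ref{loss}).

Take a sequence of reverse tests and measurements with $\ell\to0$. Since $0\leq H(s)-H(t)\leq(t-s)\omega$ for $s<t$, a subsequence of the functions $H$ converges uniformly on $[0,1]$. The limit, again called $H$, is convex and satisfies (\ref{H}) and (\ref{h}). By Fatou's lemma $\int h\,d\mu=0$, so the continuous function $h$ vanishes on $\operatorname{supp}\mu$. It also vanishes at $0$ and $1$. Thus for $t\in S$, (\ref{h}) gives $P_t(H(t)-X_t)=0$ and $(I-P_t)H(t)=0$, that is, $H(t)=[X_t]_+$. So $|X_t|=2H(t)-X_t$ on $S$, and (b) follows.

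(b)$\Rightarrow$(c). Let $F(t):=[X_t]_+$ for $t\in S$ and for $t\notin[0,1]$, and interpolate linearly on each component of $[0,1]\setminus S$. By (b), $F$ is convex on $[0,1]$. Moreover $F(t)\geq X_t$ with equality for $t\leq0$, and $F(t)\geq0$ with equality for $t\geq1$. So $F$ is convex on $\mathbb{R}$. Therefore $\Xi:=F''$ is a positive operator valued measure concentrated on $S$, and
\[
F(t)=\int(x-t)_+\,\Xi(dx).
\]
Taking $t\leq0$ shows $\Xi(S)=\omega$ and $\int x\,\Xi(dx)=\rho$. It follows that $F(t)-X_t=\int(t-x)_+\Xi(dx)$. For $t\in S$, the operators $F(t)$ and $F(t)-X_t$ are the positive and negative parts of $X_t$. Comparing supports, we get
\begin{equation}
\Xi([0,t))\;\Xi((t,1])=0,\qquad t\in S. \label{orth}
\end{equation}
If $z_0<z_1<\dots<z_{2k}$ belong to the support of $\Xi$, then the $k+1$ operators
\[
\Xi([0,z_1)),\ \Xi((z_1,z_3)),\ \dots,\ \Xi((z_{2k-1},1])
\]
are non-zero and mutually orthogonal. Thus $k+1$ is at most the dimension, and $\Xi$ has finite support. Its atoms form a reverse test, which satisfies (c) by (\ref{orth}).

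(c)$\Rightarrow$(a). Let $Q_j$ be the support projection of $\omega_1+\dots+\omega_j$, let $Q_0=0$, and measure $M_j:=Q_j-Q_{j-1}$, omitting zero terms. Clearly $\pi_{ij}=0$ for $i<j$. Also $\pi_{ij}=0$ for $i\geq j+2$, since $x_{j+1}\in S$. If $\pi_{j+1,j}>0$, then $(x_j,x_{j+1})$ does not meet $S$, so $\phi$ is affine on $[x_j,x_{j+1}]$. In every case $\sum_i\pi_{ij}\phi(x_i)=\sum_i\pi_{ij}\phi(y_j)$. Hence $\D_f(p'\Vert q')=\D_f(p\Vert q)$.
\end{proof}

\section{Approximate reversibility}

\subsection{Set up and the general formula}

We measure non-commutativity by the distance to the commuting pairs of states,
\[
\nc(\rho,\sigma):=\min\big\{\|\rho-\rho'\|_1+\|\sigma-\sigma'\|_1\;;\ \rho',\sigma'\text{ states},\ [\rho',\sigma']=0\big\}\leq2 .
\]
The quantity to be determined is
\[
\Omega_f(\eps):=\sup\{\nc(\rho,\sigma)\;;\ \Delta_f(\rho,\sigma)\leq\eps\},
\]
where the supremum is over pairs of states in all finite dimensions. In this notation, the theorem of \cite{M19} on strictly convex $f$ says that $\Omega_f(0)=0$.

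For $0\leq u\leq v\leq1$, define
\begin{equation}
b(u,v)=b(v,u):=\min\Big\{\int_{(u,v)}(t-u)\,d\mu(t),\ \int_{(u,v)}(v-t)\,d\mu(t)\Big\}. \label{b}
\end{equation}
This is the smaller of the two Bregman divergences of $\phi$ between $u$ and $v$, with one-sided derivatives taken from inside the interval. It vanishes iff $(u,v)\cap S=\emptyset$. It does not decrease when the interval is enlarged, and it is lower semicontinuous by Fatou's lemma. By Lemma \ref{lem:loss},
\begin{equation}
\ell\geq\sum_{i,j}\pi_{ij}\,b(x_i,y_j). \label{loss-b}
\end{equation}
For integers $n\geq1$ and for $\eps\geq0$, let
\begin{align}
\Lambda_f(n)&:=\min\Big\{\sum_{i=1}^n\sqrt{b(x_{i-1},x_i)}\;;\ 0\leq x_0\leq\dots\leq x_n\leq1,\ \ x_n-x_0\geq\frac1n\Big\},\label{Lambda}\\
n_f(\eps)&:=\min\{n\geq1\;;\ \Lambda_f(n)\leq n\sqrt\eps\}. \nonumber
\end{align}
Thus $\Lambda_f(n)\in[0,\infty]$ is the least cost of advancing by $1/n$ in at most $n$ steps. The minimum exists by lower semicontinuity. We use $\min\emptyset=\infty$ and $1/\infty=0$.

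\begin{theorem}\label{thm:main}
For every convex function $f$ on $(0,\infty)$ and every $\eps\geq0$,
\[
\frac{1}{224\,n_f(\eps)}\leq\Omega_f(\eps)\leq\frac{4000}{n_f(\eps)}.
\]
\end{theorem}

The constants have not been optimized. The two inequalities are proved in the next two subsections.

\subsection{The upper bound}

We need three lemmas. The first changes the variable $x$ slightly, so that the loss controls a mean square error.

\begin{lemma}\label{lem:g}
Let $0<K<\infty$ and $K\leq\Lambda_f(n)$. There is a function $g:[0,1]\to[0,1]$ with
\[
|g(x)-x|\leq\frac1n,\qquad|g(u)-g(v)|\leq\frac{2}{n^2}+\frac{4\sqrt{b(u,v)}}{nK}.
\]
\end{lemma}

\begin{proof}
Give a step from $u$ to $v>u$ the price $c(u,v):=1/n+\sqrt{b(u,v)}/K$. For $0\leq k<n$ and $x\in I_k:=[k/n,(k+1)/n]$, take the infimum of the total price of finite increasing chains from $k/n$ to $x$. Let $\gamma_k(x)$ be the minimum of this number and $1$.

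The empty chain gives $\gamma_k(k/n)=0$. Also $\gamma_k((k+1)/n)=1$: a chain across $I_k$ with more than $n$ steps has price above $1$, and one with at most $n$ steps has price at least $\Lambda_f(n)/K\geq1$. Shortening a chain, or adding a step to it, shows that
\[
0\leq\gamma_k(v)-\gamma_k(u)\leq c(u,v)\qquad(u<v\text{ in }I_k).
\]
Define $g(x):=(k+\gamma_k(x))/n$ on $I_k$. This is consistent at the end points, and $|g(x)-x|\leq1/n$.

An interval $[u,v]$ consists of $m\geq0$ whole intervals $I_k$ and at most two partial ones. Hence
\[
0\leq n\,(g(v)-g(u))\leq m+2c(u,v).
\]
For each $I_k$, both integrals in (\ref{b}) are at least $K^2$, since a single step is allowed in (\ref{Lambda}). If $a$ is the left end of the $j$-th whole interval, then $t-u\geq j(t-a)$ on that interval. So $\int_{(u,v)}(t-u)\,d\mu\geq K^2(1+\dots+m)$, and the same holds for the other integral. Therefore $m\leq\sqrt{2b(u,v)}/K$. As $2+\sqrt2<4$, the assertion follows.
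\end{proof}

The second lemma is about almost commuting matrices. For the normalized Hilbert--Schmidt norm, estimates of this type are given in \cite{G,FK,BK}, the last with exponent $1/3$. For the operator norm the exponent is $1/2$ \cite{KS}. We need the exponent $1/2$ with a Hilbert--Schmidt hypothesis and a trace norm conclusion. As in \cite{G,FK}, we cut the spectrum of one matrix and delete the off-diagonal blocks of the other. Here the cut is repeated on decreasing scales, with the two matrices taking turns.

\begin{lemma}\label{lem:AB}
For Hermitian $N\times N$ matrices $A,B$ there are commuting Hermitian matrices $A',B'$ with
\[
\|A-A'\|_1+\|B-B'\|_1\leq21\,N^{3/4}\,\|[A,B]\|_2^{1/2}.
\]
The spectra of $A'$ and $B'$ lie in the convex hulls of those of $A$ and $B$, respectively.
\end{lemma}

\begin{proof}
Let $\gamma:=\|[A,B]\|_2$, which we may assume positive. Suppose both spectra have diameter at most $R$. Let $J$ be the middle third of an interval of length $R$ containing the eigenvalues $a_k$ of $A$. For $s\in J$ not an eigenvalue, let $P_s$ be the spectral projection of $A$ for $(-\infty,s)$, and put $Y_s:=P_sB(I-P_s)$. Then
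\[
\|Y_s\|_1\leq\big\||A-s|^{-1/4}P_s\big\|_2\;\big\||A-s|^{1/4}Y_s\big\|_2 .
\]
Computing in an eigenbasis of $A$,
\begin{align*}
\int_J\big\||A-s|^{-1/4}P_s\big\|_2^2\,ds&\leq2N\sqrt{R/3},\\
\int_J\big\||A-s|^{1/4}Y_s\big\|_2^2\,ds&\leq\frac13\sum_{k\neq l}|a_k-a_l|^{3/2}|B_{kl}|^2\leq\frac13\,\gamma^{3/2}\Big(\frac{NR^2}{4}\Big)^{1/4}.
\end{align*}
The last step is H\"older's inequality together with $\sum_{k\neq l}|B_{kl}|^2\leq NR^2/4$. By the Cauchy--Schwarz inequality and $|J|=R/3$, some $s\in J$ satisfies
\begin{equation}
\|Y_s+Y_s^\dagger\|_1\leq4R^{-1/2}N^{5/8}\gamma^{3/4}. \label{cut}
\end{equation}
Subtract $Y_s+Y_s^\dagger$ from $B$. Both matrices are now block diagonal, and each block of $A$ has spectral diameter at most $2R/3$. The new commutator is the block diagonal part of the old one, so its Hilbert--Schmidt norm is at most $\gamma$.

If the matrices are already block diagonal, with all spectral diameters of blocks at most $R$, we cut each block separately. The total change still obeys the bound (\ref{cut}). Indeed, for blocks with sizes $N_k$ and commutator norms $\gamma_k$, H\"older's inequality gives $\sum_kN_k^{5/8}\gamma_k^{3/4}\leq N^{5/8}\gamma^{3/4}$. Cutting once along $A$ and once along $B$ therefore reduces $R$ to $2R/3$, at a cost of at most $8R^{-1/2}N^{5/8}\gamma^{3/4}$.

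Put $R_0:=9N^{-1/4}\gamma^{1/2}$. Apply this for $R=(3/2)^jR_0$, with $j$ decreasing from a sufficiently large integer to $1$. Since $\sum_{j\geq1}(2/3)^{j/2}<9/2$, the total cost is at most $12N^{3/4}\gamma^{1/2}$. Finally replace each block of each matrix by the scalar at the middle of its spectral range. This costs at most $NR_0=9N^{3/4}\gamma^{1/2}$, and the resulting matrices commute. No step enlarges the convex hull of a spectrum.
\end{proof}

The third lemma passes from the trace to the weight $\omega$. Its first step is the familiar averaging over spectral cuts, in the manner of Connes \cite{C}.

\begin{lemma}\label{lem:T}
Let $\omega>0$, $\tr\omega=2$, $0\leq T\leq I$, and $\|[T,\omega^{1/2}]\|_2\leq\sqrt2\,\eta$. There are commuting operators $\rho'',\sigma''\geq0$ with
\[
\|T\omega-\rho''\|_1\leq171\sqrt\eta,\qquad\|(I-T)\omega-\sigma''\|_1\leq171\sqrt\eta .
\]
\end{lemma}

\begin{proof}
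Work in an eigenbasis of $\xi:=\omega^{1/2}$, with eigenvalues $s_a$. For $\theta\in[0,1)$ and $k\in\mathbb{Z}$, put $\lambda_k:=2^{k+\theta}$. Let $Q_k$ be the spectral projection of $\xi$ for $[\lambda_k,2\lambda_k)$, and $T_0:=\sum_kQ_kTQ_k$. If $\theta$ is uniformly distributed, $s_a$ and $s_c$ fall in different intervals with probability
\[
\min\{1,|\log_2(s_a/s_c)|\}\leq\frac{2|s_a-s_c|}{\max\{s_a,s_c\}}.
\]
So for some $\theta$, which we now fix,
\[
\|(T-T_0)\xi\|_2^2\leq2\sum_{a,c}|T_{ac}|^2|s_a-s_c|\,s_c\leq2\|[T,\xi]\|_2\|T\xi\|_2\leq4\eta .
\]
As $\|\xi\|_2=\sqrt2$, this gives $\|(T-T_0)\omega\|_1\leq3\sqrt\eta$.

Let $A_k$ and $B_k$ be the compressions of $\xi/\lambda_k$ and $T$ to the range of $Q_k$, whose dimension is denoted by $N_k$. Their spectra lie in $[1,2]$ and $[0,1]$, and
\[
\sum_k\lambda_k^2N_k\leq2,\qquad\sum_k\lambda_k^2\|[A_k,B_k]\|_2^2\leq2\eta^2 .
\]
Lemma \ref{lem:AB} and H\"older's inequality give commuting $A_k',B_k'$, with spectra in the same intervals, such that
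\[
\sum_k\lambda_k^2\big(\|A_k-A_k'\|_1+\|B_k-B_k'\|_1\big)\leq21\cdot2^{3/4}(2\eta^2)^{1/4}=42\sqrt\eta .
\]
Define $\rho'':=\bigoplus_k\lambda_k^2B_k'A_k'^{\,2}$ and $\sigma'':=\bigoplus_k\lambda_k^2(I-B_k')A_k'^{\,2}$. Since
\[
\|B_kA_k^2-B_k'A_k'^{\,2}\|_1\leq4\|B_k-B_k'\|_1+4\|A_k-A_k'\|_1,
\]
we obtain $\|T_0\omega-\rho''\|_1\leq168\sqrt\eta$. The same estimate applies to $(I-T_0)\omega-\sigma''$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
It suffices to show
\begin{equation}
\Omega_f(\eps)\leq2000/n\qquad\text{whenever }1\leq n<n_f(\eps). \label{goal}
\end{equation}
Indeed, if $2\leq n_f(\eps)<\infty$ we take $n=n_f(\eps)-1$. If $n_f(\eps)=\infty$ we let $n\to\infty$, and if $n_f(\eps)=1$ we use $\nc\leq2$.

Let $n<n_f(\eps)$ and $\Delta_f(\rho,\sigma)\leq\eps$. Choose a finite $K$ with $n\sqrt\eps<K\leq\Lambda_f(n)$, and then a reverse test and a measurement with $\ell\leq K^2/n^2$. Let $g$ be given by Lemma \ref{lem:g}. By Minkowski's inequality, (\ref{mean}) and (\ref{loss-b}),
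\[
\Big(\sum_{i,j}\pi_{ij}\,(g(x_i)-g(y_j))^2\Big)^{1/2}\leq\frac{2\sqrt2}{n^2}+\frac{4\sqrt\ell}{nK}\leq\eta:=\frac7{n^2}.
\]
Define $T:=\sum_jg(y_j)M_j$ and $\tilde\rho:=\sum_ig(x_i)\omega_i$. Then $0\leq T\leq I$ and $\|\tilde\rho-\rho\|_1\leq2/n$. The operator Schwarz inequality $(T-z)^2\leq\sum_j(g(y_j)-z)^2M_j$, valid for real $z$, yields
\[
\sum_i\big\|(T-g(x_i))\,\omega_i^{1/2}\big\|_2^2\leq\eta^2 .
\]
The column with entries $\omega_i^{1/2}\omega^{-1/2}$ is an isometry by (\ref{rt}). Hence
\[
V:=(T\omega-\tilde\rho)\,\omega^{-1/2}=\sum_i(T-g(x_i))\,\omega_i^{1/2}\cdot\omega_i^{1/2}\omega^{-1/2}
\]
satisfies $\|V\|_2\leq\eta$. This has two consequences. First,
\[
\|T\omega-\rho\|_1=\|(I-T)\omega-\sigma\|_1\leq\sqrt2\,\eta+\frac2n\leq\frac{12}{n}.
\]
Second, $[T,\omega]=V\omega^{1/2}-\omega^{1/2}V^\dagger$, because $\tilde\rho$ is Hermitian. In an eigenbasis of $\omega^{1/2}$ with eigenvalues $s_a$, this gives
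\[
|T_{ac}|\,|s_a-s_c|\leq\frac{s_c|V_{ac}|+s_a|V_{ca}|}{s_a+s_c}\leq\max\{|V_{ac}|,|V_{ca}|\}.
\]
So $\|[T,\omega^{1/2}]\|_2\leq\sqrt2\,\eta$, and Lemma \ref{lem:T} applies. Since $12+171\sqrt7<500$, both $\|\rho-\rho''\|_1$ and $\|\sigma-\sigma''\|_1$ are at most $500/n$.

Let $\mathcal{P}$ be the map which keeps the diagonal part of a matrix in a common eigenbasis of $\rho''$ and $\sigma''$. It fixes these two operators and contracts the trace norm. So the commuting states $\mathcal{P}\rho$ and $\mathcal{P}\sigma$ lie within $1000/n$ of $\rho$ and $\sigma$, respectively. This proves (\ref{goal}).
\end{proof}

\subsection{The lower bound}

Let $n=n_f(\eps)<\infty$ and $\Lambda:=\Lambda_f(n)\leq n\sqrt\eps$. We construct states with
\begin{equation}
\Delta_f(\rho,\sigma)\leq\frac{\Lambda^2}{n^2},\qquad\nc(\rho,\sigma)\geq\frac1{224\,n}. \label{example}
\end{equation}
The operator $\omega$ will be a tridiagonal matrix on a path. Along the path, the label $x$ runs through an optimal chain of (\ref{Lambda}), and each step of the chain is spread over a segment whose length grows with the cost of the step. The spreading is done by the folding device of Coifman and Meyer \cite{CM}, which is akin to Berg's gradual exchange \cite{B}.

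\begin{lemma}\label{lem:fold}
Let $A$ be the adjacency matrix of a path with $2m$ sites. There is an orthogonal decomposition $\mathbb{C}^{2m}=\K^-\oplus\K^+$, with the first basis vector in $\K^-$ and the last in $\K^+$, for which the off-diagonal block $C$ of $A$ satisfies $\|C\|_2^2\leq3/m$.
\end{lemma}

\begin{proof}
Name the basis vectors $e_{-m},\dots,e_{-1},e_1,\dots,e_m$ in their order on the path. For $1\leq k\leq m$ let $\theta_k:=\frac\pi4(1-k/m)$ and
\[
u_k:=\cos\theta_k\,e_{-k}+\sin\theta_k\,e_k,\qquad v_k:=-\sin\theta_k\,e_{-k}+\cos\theta_k\,e_k .
\]
Let $\K^-$ and $\K^+$ be spanned by the $u_k$ and the $v_k$. Note that $u_m=e_{-m}$ and $v_m=e_m$. The only non-zero entries of the off-diagonal block are
\[
\langle v_1,Au_1\rangle=\sin\frac\pi{2m},\qquad
\langle v_{k+1},Au_k\rangle=-\langle v_k,Au_{k+1}\rangle=\sin\frac\pi{4m}\quad(1\leq k<m).
\]
Hence $\|C\|_2^2\leq\pi^2(m+1)/(8m^2)\leq3/m$.
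\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
\emph{The states.} Take a minimizing chain in (\ref{Lambda}), and move each of its points to the nearest point of $[\frac1{4n},1-\frac1{4n}]$. No step becomes more costly. We obtain $0<x_0\leq\dots\leq x_n<1$ with
\[
L:=x_n-x_0\geq\frac1{2n},\qquad\sum_{i=1}^n\sqrt{b_i}\leq\Lambda,\qquad b_i:=b(x_{i-1},x_i).
\]
Let $m_i:=1+\lfloor n\sqrt{b_i}/\Lambda\rfloor$, or $m_i:=1$ if $\Lambda=0$. Then
\begin{equation}
\sum_{i=1}^nm_i\leq2n,\qquad\sum_{i=1}^n\frac{b_i}{m_i}\leq\frac{\Lambda^2}{n}. \label{mi}
\end{equation}
Form a path from consecutive segments with $n+1,\,2m_1,\dots,2m_n,\,n+1$ sites. Denote the corresponding subspaces by $\K_0,\K_1,\dots,\K_{n+1}$. The total number $N$ of sites satisfies $4n\leq N\leq8n$. Let $e_1,\dots,e_N$ be the basis vectors, $A$ the adjacency matrix, and $E_k:=|e_k+e_{k+1}\rangle\langle e_k+e_{k+1}|$. Then
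\[
3I+A=I+|e_1\rangle\langle e_1|+|e_N\rangle\langle e_N|+\sum_{k=1}^{N-1}E_k .
\]
For $0\leq i\leq n$, let $J_i$ be the term $E_k$ of the edge joining $\K_i$ to $\K_{i+1}$. Thus
\[
3I+A=\sum_{i=0}^nJ_i+\bigoplus_{i=0}^{n+1}G_i,\qquad G_i\geq I\ \text{ on }\K_i .
\]

For $1\leq i\leq n$, decompose $\K_i=\K_i^-\oplus\K_i^+$ by Lemma \ref{lem:fold}. The operator $G_i$ differs from the adjacency matrix of the segment by a multiple of $I$ and by the projections onto the two end sites. These are block diagonal, so
\[
G_i=\begin{pmatrix}G_{--}&C\\C^\dagger&G_{++}\end{pmatrix},\qquad\|C\|_2^2\leq\frac3{m_i}.
\]
We split $G_i$ as $G_i^-+G_i^+$. If $b_i$ is given by the first integral in (\ref{b}), put
\[
G_i^-:=\begin{pmatrix}G_{--}&C\\C^\dagger&C^\dagger G_{--}^{-1}C\end{pmatrix},\qquad
G_i^+:=\begin{pmatrix}0&0\\0&G_{++}-C^\dagger G_{--}^{-1}C\end{pmatrix}.
\]
Both are positive. The second is supported in $\K_i^+$. The first has trace at most $3/m_i$ on $\K_i^+$, because $G_{--}\geq I$. If instead $b_i$ is given by the second integral, use the same construction with $+$ and $-$ exchanged.

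For the two outer segments write $\K_0^+:=\K_0$, $G_0^+:=G_0$, $\K_{n+1}^-:=\K_{n+1}$ and $G_{n+1}^-:=G_{n+1}$. With $\lambda:=1/(3N)$, define
\[
\omega_i:=\lambda\,(G_i^++J_i+G_{i+1}^-),\qquad0\leq i\leq n .
\]
Their sum is $\lambda(3I+A)$, which has trace $1$. To normalize, add an orthogonal summand $\mathbb{C}^{N'}$ with $N'\geq1/(L\lambda)$. On it put $\omega_*:=I/N'$, with the label $x_*:=1-\sum_{i=0}^nx_i\tr\omega_i\in(0,1)$. Now (\ref{rt}), with the index $*$ included, defines $\omega$ and $\rho$ with traces $2$ and $1$. So $\rho$ and $\sigma:=\omega-\rho$ are states, and we have a reverse test for them with finite divergence.

\emph{The loss.} Measure the projections onto the spaces $\K_i^\pm$ and $\mathbb{C}^{N'}$. In (\ref{loss-up}), use the following supporting lines of $\phi$. For $\K_i^+$, take the line $l_i^+$ at $x_i$ whose slope is the left derivative. For $\K_i^-$, take the line $l_i^-$ at $x_{i-1}$ whose slope is the right derivative. For $\mathbb{C}^{N'}$, take any supporting line at $x_*$.

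The operator $J_i$ is supported in $\K_i^+\oplus\K_{i+1}^-$, and both lines for these spaces touch $\phi$ at $x_i$. So $J_i$ contributes nothing to (\ref{loss-up}). Neither do $G_0$, $G_{n+1}$ and $\omega_*$. For $1\leq i\leq n$, the numbers $(\phi-l_i^+)(x_{i-1})$ and $(\phi-l_i^-)(x_i)$ are the first and the second integral in (\ref{b}). By our choice of splitting, $G_i^-$ and $G_i^+$ together contribute at most $3\lambda b_i/m_i$. By (\ref{mi}),
\[
\Delta_f(\rho,\sigma)\leq\frac{3\lambda\Lambda^2}{n}=\frac{\Lambda^2}{Nn}\leq\frac{\Lambda^2}{n^2}.
\]

\emph{The distance.} Let $Y:=\rho-x_0\omega=(1-x_0)\rho-x_0\sigma$. On the path $0\leq Y\leq L\lambda(3I+A)$, and on $\mathbb{C}^{N'}$ its norm is at most $1/N'$. So $\|Y\|\leq5L\lambda$. The compression of $Y$ to $\K_0$ is zero, and its compression to $\K_{n+1}$ is that of $L\lambda(3I+A)$.

With $w_k:=\min\{k,n,N-k\}$ for $0\leq k\leq N$, put
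\[
W:=\sum_{k=1}^{N-1}w_k\big(|e_{k+1}\rangle\langle e_k|-|e_k\rangle\langle e_{k+1}|\big),\qquad\|W\|\leq2n .
\]
Then $[\omega,W]=\lambda Z$, where the only non-zero entries of $Z=[A,W]$ are among
\[
Z_{kk}=2(w_k-w_{k-1}),\qquad Z_{k,k+2}=Z_{k+2,k}=w_k-w_{k+1}.
\]
Thus $\|Z\|\leq4$, and $Z$ is the direct sum of a block on $\K_0$ and a block on $\K_{n+1}$. The latter has trace $-2n$ and no nearest neighbour entries. Therefore
\[
\tr\big([\omega,W]\,Y\big)=-6nL\lambda^2 .
\]

Let $\rho',\sigma'$ be commuting states attaining $d:=\nc(\rho,\sigma)$, and let $\mathcal{P}$ keep the diagonal part in a common eigenbasis of them. Then $\|\omega-\mathcal{P}\omega\|_1\leq2d$, $\|Y-\mathcal{P}Y\|_1\leq2d$, and $\|\mathcal{P}Y\|\leq\|Y\|$. Since $\mathcal{P}\omega$ and $\mathcal{P}Y$ commute, $\tr([\mathcal{P}\omega,W]\,\mathcal{P}Y)=0$. Hence
\[
6nL\lambda^2=\Big|\tr\big([\omega,W](Y-\mathcal{P}Y)\big)+\tr\big([\omega-\mathcal{P}\omega,W]\,\mathcal{P}Y\big)\Big|\leq2d\lambda\,(4+20nL).
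\]
Using $nL\geq1/2$, we conclude
\[
d\geq\frac{3\lambda\,nL}{4+20nL}\geq\frac{3\lambda}{28}=\frac1{28N}\geq\frac1{224\,n}.
\]
This proves (\ref{example}), and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Particular divergences}

In this section $\asymp$ means equality up to positive factors that depend only on $f$, and asymptotic statements in $\eps$ refer to $0<\eps\leq1$.

\subsection{Strictly convex functions}

\begin{corollary}\label{cor:strict}
Let $f$ be convex.
\begin{enumerate}
\item[(i)] If $f$ is strictly convex, then $\Omega_f(\eps)\to0$ as $\eps\to0$. Otherwise $\Omega_f(0)>0$.
\item[(ii)] If $\mu\geq\kappa\,dx$ with $\kappa>0$, then all pairs of states satisfy
\[
\nc(\rho,\sigma)\leq4000\,\big(2\Delta_f(\rho,\sigma)/\kappa\big)^{1/4}.
\]
Conversely, $\Omega_f(\eps)=O(\eps^{1/4})$ holds only if such a $\kappa$ exists.
\item[(iii)] There is $c_f>0$ with $\Omega_f(\eps)\geq c_f\,\eps^{1/4}$ for $0<\eps\leq1$.
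\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $S=[0,1]$, the minimum (\ref{Lambda}) is positive for every $n$, so $n_f(\eps)\to\infty$. Otherwise $S$ misses an interval, and $\Lambda_f(n)=0$ for large $n$.

(ii) If $\mu\geq\kappa\,dx$, then $b(u,v)\geq\kappa(v-u)^2/2$. So $\Lambda_f(n)\geq\sqrt{\kappa/2}/n$ and $n_f(\eps)\geq(\kappa/2\eps)^{1/4}$. Conversely, suppose $\Omega_f(\eps)\leq C\eps^{1/4}$; as $\Omega_f$ is monotone and bounded, we may assume this for all $\eps\geq0$. If $\Lambda_f(n)<\infty$, the choice $\eps=\Lambda_f(n)^2/n^2$ has $n_f(\eps)\leq n$. Theorem \ref{thm:main} then gives $\Lambda_f(n)\geq c/n$ with $c=(224C)^{-2}$. So every interval $(u,v)$ of length $1/n$ has $\mu((u,v))\geq n\,b(u,v)\geq c^2/n$. Since $n$ is arbitrary, $\mu\geq c^2dx$.

(iii) For $n\geq4$, some open interval of length $1/n$ in $[\frac14,\frac34]$ has measure at most $4\mu([\frac14,\frac34])/n$. A single step across it gives $\Lambda_f(n)=O(1/n)$, whence $n_f(\eps)=O(\eps^{-1/4})$.
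\end{proof}

For relative entropy, $f(r)=r\ln r$, the density of $\mu$ is $x^{-1}(1-x)^{-2}$, so $\Omega_f(\eps)\asymp\eps^{1/4}$. The functions behind the R\'enyi relative entropies behave as follows.

\begin{corollary}
Let $f(r)=\pm r^\alpha$ with $\alpha\neq0,1$, the sign being that of $\alpha(\alpha-1)$. Then
\[
\Omega_f(\eps)\asymp\eps^{1/\max\{4,\ 2+\alpha,\ 3-\alpha\}}.
\]
\end{corollary}

\begin{proof}
The density of $\mu$ is $|\alpha(\alpha-1)|\,x^{\alpha-2}(1-x)^{-1-\alpha}$. For $-1\leq\alpha\leq2$ it is bounded away from zero, and Corollary \ref{cor:strict} applies.

Let $\alpha>2$. For $n\geq2$, the single step from $0$ to $1/n$ gives $\Lambda_f(n)=O(n^{-\alpha/2})$. On the other hand, every chain in (\ref{Lambda}) covers a length at least $1/(2n)$ of $[\frac1{2n},1]$, where the density is at least a constant times $n^{2-\alpha}$. Hence $\Lambda_f(n)\asymp n^{-\alpha/2}$ for $n\geq2$, and $n_f(\eps)\asymp\eps^{-1/(2+\alpha)}$. The case $\alpha<-1$ follows by the symmetry $x\mapsto1-x$, $\alpha\mapsto1-\alpha$.
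\end{proof}

So in this family the exponent is $1/4$ exactly when $f$ is operator convex.

In general the rate is not determined by the least mass that $\mu$ gives to intervals of each length. To see this, let $\beta>1$ and choose $f$ with
\[
\mu=\sum_{j\geq1}2^{-j\beta}\sum_{0<i<2^j}\delta_{i/2^j}.
\]
The least mass of an open interval of length $h\leq1/2$ is of order $h^\beta$, as it is for $r^{\beta+1}$. An atom in the middle third of $(u,v)$ gives $b(u,v)\geq c\,(v-u)^{\beta+1}$, so $\Lambda_f(n)\geq\sqrt c\,n^{-\beta}$ by convexity. Consecutive points of a dyadic grid with spacing in $[n^{-2},2n^{-2})$ give a matching upper bound. Thus $\Omega_f(\eps)\asymp\eps^{1/(2\beta+2)}$, whereas the rate for $r^{\beta+1}$ is $\eps^{1/(\beta+3)}$.

\subsection{Total variation distance and its relatives}

Recall that $b(u,v)=0$ iff $(u,v)$ does not meet $S$. So $\Lambda_f(n)=0$ iff some open interval of length $1/n$ in $(0,1)$ contains fewer than $n$ points of $S$. The case $\eps=0$ of Theorem \ref{thm:main} therefore gives the size of the set described in Theorem \ref{thm:exact}.

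\begin{corollary}
Suppose $f$ is convex but not strictly convex. Let $n$ be the least positive integer such that some open interval of length $1/n$ in $(0,1)$ contains fewer than $n$ points of $S$. Then every reversible pair has $\nc(\rho,\sigma)\leq4000/n$, and some reversible pair has $\nc(\rho,\sigma)\geq1/(224\,n)$.
\end{corollary}

For example, let $k\geq2$ and
\[
f_k(r):=\sum_{j=1}^{k-1}|(k-j)r-j|,\qquad\text{so that}\quad\phi(x)=\sum_{j=1}^{k-1}|kx-j| .
\]
Here $S=\{0,\frac1k,\dots,1\}$, and $f_2$ gives total variation distance. By Theorem \ref{thm:exact}, a pair is reversible iff the operators $U_j:=|(k-j)\rho-j\sigma|$ satisfy
\[
2U_j\leq U_{j-1}+U_{j+1},\qquad1\leq j\leq k-1 .
\]
The least number of points of $S$ in an open interval of length $1/n$ is $\lceil k/n\rceil-1$. This is less than $n$ iff $k\leq n^2$. Therefore
\[
\frac1{224\,\lceil\sqrt k\,\rceil}\leq\Omega_{f_k}(0)\leq\frac{4000}{\lceil\sqrt k\,\rceil}.
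\]
By contrast, if $\phi$ is strictly convex apart from one affine piece of length $1/k$, then $n_f(0)=k$. One such piece allows non-commutativity of order $1/k$, while $k$ adjacent pieces allow order $k^{-1/2}$.

\end{document}
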